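\documentclass{amsart}

\usepackage{a4wide, enumerate, amsmath, amsfonts, amssymb, amsthm, url, hyperref}

\title{On topological and geometric $(n_k)$ configurations of polynomial size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Result}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\defn}[1]{\emph{#1}}
\renewcommand{\paragraph}[1]{\vspace{.3cm}\noindent{\bf #1} ---}

\begin{document}

\begin{abstract}
In an $(n_k)$ configuration, $n$ points and $n$ lines are arranged so that every point and every line takes part in exactly $k$ incidences. The values of~$n$ that can be attained with straight lines in the real plane are now known for~$k \le 4$. For general~$k$, all sufficiently large~$n$ are attained, but the available thresholds are at least exponential in~$k$. We prove that connected geometric $(n_k)$ configurations exist for all~$n \ge Ck^4$, where $C$ is an absolute constant. For pseudolines, we prove that connected $(n_k)$ configurations exist for all~$n \ge Ck^3$, which is optimal up to the constant.
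\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

An \defn{$(n_k)$ configuration} consists of $n$ points and $n$ lines, with exactly $k$ of the lines through each of the points and exactly $k$ of the points on each of the lines. One distinguishes three levels:
\begin{enumerate}[(i)]
\item A \defn{combinatorial configuration} is an abstract incidence structure of this kind in which two points share at most one line.
\item A \defn{topological configuration} lives in the real projective plane, and its lines are \defn{pseudolines}: non-separating simple closed curves, any two of which meet in a single point, where they cross.
\item A \defn{geometric configuration} is a topological configuration whose lines are straight.
\end{enumerate}
In the last two cases all incidences count: a line is not allowed to pass through a $(k+1)$st point of the configuration. A configuration is \defn{connected} if its bipartite incidence graph, or \defn{Levi graph}, is connected. We assume throughout that~$k \ge 2$, and refer to B.~Gr\"unbaum's book~\cite{Grunbaum} for background.

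The basic problem is to find, for each~$k$, the values of~$n$ for which such configurations exist. For geometric configurations with~$k = 4$, J.~Bokowski and V.~Pilaud excluded~$n = 19$~\cite{BP19} and constructed examples for~$n = 37$ and~$43$~\cite{BPquasi}, and M.~Cuntz for~$n = 22$ and~$26$~\cite{Cuntz}. The last case~$n = 23$ was recently solved by W.~Lu~\cite{Lu}, who also reports an independent solution by W.~Strinz. Thus geometric $(n_4)$ configurations exist iff~$n \ge 18$ and~$n \ne 19$, and what remains of the problem concerns larger~$k$.

Let $N_k$ be the least integer such that geometric $(n_k)$ configurations exist for all~$n \ge N_k$. Its existence was proved by G.~Flowers, with a bound of roughly~$k^{2k}$ (see the account in~\cite{BGP2}), and by L.~W.~Berman, G.~G\'evay and T.~Pisanski~\cite{BGP1}, who showed that for every~$k$ there are connected geometric $(n_k)$ configurations for all sufficiently large~$n$. They obtained the recursion $N_k \le (k^2-1)\max(N_{k-1}, k^2-2)$ and refinements of it, and later the bounds $N_5 \le 166$ and $N_6 \le 585$~\cite{BGP2}. As far as we know, all upper bounds published for general~$k$ are at least exponential, and so are the sizes of the published examples, such as the symmetric families of~\cite{BermanFaudree}. In the other direction, quadratic lower bounds suited to small~$k$ are given in~\cite{BokowskiSchewe, BokowskiPokora}. For large~$k$, the Szemer\'edi--Trotter theorem~\cite{SzemerediTrotter} forces~$n$ to be at least of order~$k^3$, and L.~Sz\'ekely's proof~\cite{Szekely} extends this to pseudolines.

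This paper gives polynomial upper bounds. In Section~\ref{sec:topological}, we construct connected topological $(n_k)$ configurations for all~$n \ge 1701(k+1)^3$, so that the topological threshold has order exactly~$k^3$. In Section~\ref{sec:geometric}, we give explicit coordinates in~$\Z[\sqrt2]$ for a geometric $(n_k)$ configuration with~$n < 98k^4$. We then vary the parameters of this construction to obtain our main result: \emph{connected geometric $(n_k)$ configurations exist for all $k \ge 11$ and all~$n \ge 10^9k^4$}. In particular,
\[
(k-1)^3/32 \; < \; N_k \; \le \; 10^9k^4 \qquad \text{for all } k \ge 11.
\]
We do not determine the exponent of~$N_k$ between $3$ and~$4$. The constants are not optimized, and no proof relies on a computer.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Topological $(n_k)$ configurations}
\label{sec:topological}

We first recall the lower bound, which is L.~Sz\'ekely's argument~\cite{Szekely}.

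\begin{lemma}
\label{lem:lower}
Every topological $(n_k)$ configuration satisfies $n > (k-1)^3/32$.
\end{lemma}

\begin{proof}
We may assume~$k \ge 5$. Perturb a copy of one pseudoline to obtain a new pseudoline which avoids all $n$ points, and cut the projective plane along it. In the resulting disc, the arcs between consecutive points of the pseudolines draw a simple graph with $n$ vertices, $(k-1)n$ edges, and fewer than $n^2/2$ crossing pairs of edges. By the crossing lemma (see~\cite{Szekely}), a drawing of a simple graph with $n$ vertices and $e \ge 4n$ edges has at least $e^3/(64n^2)$ crossings. The bound follows.
\end{proof}

For the upper bound, we work with straight lines and temporarily tolerate additional incidences. A \defn{weak $(n_k)$ configuration} is a set of $n$ distinct points and $n$ distinct straight lines, together with a $k$-regular spanning subgraph of their incidence graph. It is connected if this subgraph is.

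\paragraph{Building blocks}
Our blocks are cut out of lattice arrangements similar to those of G.~Elekes~\cite{Elekes}.

\begin{lemma}
\label{lem:blocks}
For all integers $K \ge k$ and $S, T \ge 9K$, there are weak $(n_k)$ configurations with $n = 2KST$ and with~$n = 9KST$.
\end{lemma}

\begin{proof}
Let $r \in \{2,3\}$ and $H = \binom{r}{2}ST$. We construct a weak configuration with~$n = rKH$. For $0 \le i,j < K$ and $0 \le a < r$, set
\[
x_a^i = i + aS, \qquad s_a^j = j + aT, \qquad x_r^i = x_0^i.
\]
Consider all points $(x_a^i, y)$ with $y \in \Z$ and all lines $Y = s_a^jX + b$ with~$b \in \Z$. We call $y$ and $b$ their heights.

For each pair~$(i,j)$, let $\Gamma_{ij}$ be the directed graph in which every line of slope~$s_a^j$ receives an edge from its point of abscissa~$x_a^i$ and sends an edge to its point of abscissa~$x_{a+1}^i$. Every vertex of~$\Gamma_{ij}$ has one incoming and one outgoing edge. The two edges just described change the height by $-s_a^jx_a^i$ and by $s_a^jx_{a+1}^i$. Hence $2r$ consecutive edges change it by
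\[
\sum_{a=0}^{r-1} s_a^j \, (x_{a+1}^i - x_a^i) = ST\left(\binom{r-1}{2} - (r-1)^2\right) = -H.
\]
We can therefore choose real constants $\lambda_a, \mu_a$, independent of $i$ and~$j$, such that the potential~$\varphi$, defined as $y + \lambda_a$ on the points of abscissa~$x_a^i$ and as $b + \mu_a$ on the lines of slope~$s_a^j$, drops by exactly $H/(2r)$ along every edge of~$\Gamma_{00}$. Along an edge of~$\Gamma_{ij}$, the drop differs from this value by at most
\[
K^2 + (r-1)K(S+T) \le (r-1)ST\left(\frac1{81} + \frac29\right) < \frac{(r-1)ST}{4} = \frac{H}{2r}.
\]
So $\Gamma_{ij}$ is a disjoint union of doubly infinite paths, along which $\varphi$ strictly decreases and drops by~$H$ every $2r$ steps.

Keep only the points and lines with $0 \le \varphi < H$. There are $H$ of them for each of the $rK$ abscissas and each of the $rK$ slopes. Every path of~$\Gamma_{ij}$ retains exactly $2r$ consecutive vertices, so what remains of $\Gamma_{ij}$ has a perfect matching. These matchings are edge-disjoint, since an edge determines $i$ and~$j$. Their union over the pairs with $j - i \equiv 0, 1, \dots, k-1 \pmod K$ is $k$-regular.
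\end{proof}

\paragraph{Connecting the blocks}
We need the following standard observation, here and in Section~\ref{sec:geometric}.

\begin{lemma}
\label{lem:cut}
A finite connected $k$-regular bipartite graph remains connected after the deletion of one vertex or of one edge.
\end{lemma}

\begin{proof}
Delete a vertex~$w$, and consider a component of the remaining graph. Counting its edges from both sides shows that the number of its edges to~$w$ is a multiple of~$k$. This number is positive, so the component contains all neighbors of~$w$ and is the only one. The statement for edges follows since~$k \ge 2$.
\end{proof}

\begin{lemma}
\label{lem:polygon}
Given three or more weak configurations with the same~$k$ and with $n$ points in total, there is a connected weak $(n_k)$ configuration.
\end{lemma}

\begin{proof}
Let $G_1, \dots, G_m$ be all their connected components, so that~$m \ge 3$, and choose an edge~$p_a\ell_a$ in each~$G_a$. Take a convex polygon $q_1 \dots q_m$, with indices modulo~$m$. Move $G_a$ by a projective transformation which sends $p_a$ to~$q_a$ and $\ell_a$ to the line~$q_aq_{a+1}$. Under the stabilizer of an incident point--line pair, every other point and every other line has an infinite orbit. For a generic choice of our transformations, all $n$ points and all $n$ lines are thus distinct. Now replace each edge $p_a\ell_a$ by the edge~$p_{a+1}\ell_a$, which is also an incidence. The degrees are unchanged, and the new graph is connected by Lemma~\ref{lem:cut}.
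\end{proof}

\begin{fact}
\label{res:topological}
For every $n \ge 1701(k+1)^3$, there are a connected weak $(n_k)$ configuration and a connected topological $(n_k)$ configuration. No topological $(n_k)$ configuration exists for~$n \le (k-1)^3/32$.
\end{fact}

\begin{proof}
Recall that every integer at least $S(S-1)$ is a non-negative integer combination of $S$ and~$S+1$. Taking $S = 9K$, every integer $N \ge 243K^2$ can be written as $ST + (S+1)T'$ with~$T, T' \ge 9K$. So $2KN$ is the total size of two blocks of Lemma~\ref{lem:blocks}. In the same way, every even integer at least $972(k+1)^3$ equals $2kN + 2(k+1)N'$ with $N, N' \ge 243(k+1)^2$, and is therefore the total size of four blocks. To reach odd values, we add a fifth block of size~$729K^3$, where $K$ is the odd element of~$\{k, k+1\}$. Since $972 + 729 = 1701$, Lemma~\ref{lem:polygon} provides the weak configuration.

It remains to remove the undesired incidences. Choose disjoint small discs centered at the $n$ points, each meeting only the lines through its center. If a line passes through a center~$p$ without being adjacent to~$p$ in our $k$-regular graph, translate slightly its part in the concentric disc of half the radius, and reconnect it in the surrounding annulus without creating crossings there. Any two of the curves meeting the disc still cross exactly once in it, and only the $k$ desired ones contain~$p$. This gives the topological configuration. The last assertion is Lemma~\ref{lem:lower}.
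\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Geometric $(n_k)$ configurations}
\label{sec:geometric}

With straight lines we can no longer discard incidences, but only points and lines. We start from an infinite arrangement in which every element has $2k$ neighbors, grouped in $k$ pairs. We then select a finite part in which every element keeps exactly one neighbor from each pair.

\paragraph{The construction}
We use the classical coordinates relative to a parabola. For $x, h \in \R$, let $p(x,h)$ be the point $(x, x^2 - h)$, and let $\ell(x,h)$ be the line $Y = 2xX - x^2 + h$. Both maps are injective, and
\begin{equation}
\label{eq:incidence}
p(x,h) \in \ell(x',h') \iff h + h' = (x - x')^2.
\end{equation}
We write $[k] = \{1, \dots, k\}$, and $\bar\alpha = 1 - \alpha$ for $\alpha \in \{0,1\}$. The construction depends on:
\begin{enumerate}[(i)]
\item two disjoint sets $U_0, U_1$ of $k$ integers each, enumerated as $U_\alpha = \{u_1^\alpha, \dots, u_k^\alpha\}$;
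\item an integer $T \ge k$, which defines two disjoint sets $V_\beta = \{v_1^\beta, \dots, v_k^\beta\}$ by $v_j^\beta = j + \beta T$;
\item a positive integer $D \equiv 2 \pmod 4$, and an even integer~$c$.
\end{enumerate}
Note that $\sqrt D$ is irrational. For $\alpha, \beta \in \{0,1\}$ and $i,j,t \in [k]$, set
\[
A^\alpha_{it} = (u_i^\alpha - u_t^{\bar\alpha})^2
\qquad\text{and}\qquad
B^\beta_{jt} = D\,(v_j^\beta - v_t^{\bar\beta})^2.
\]
We denote by $A_{\max}$, $B_{\min}$ and $B_{\max}$ the extreme values of these numbers, and we require that
\begin{equation}
\label{eq:admissible}
2A_{\max} + B_{\max} < 2c \le 2B_{\min}.
\end{equation}

A \defn{site} is a quadruple $z = (\alpha, i, \beta, j)$ with $\alpha, \beta \in \{0,1\}$ and $i,j \in [k]$. It is determined by the real number $x(z) = u_i^\alpha + v_j^\beta\sqrt D$. A \defn{node} is a pair $(z,h)$, where the \defn{height} $h$ is an integer such that
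\begin{equation}
\label{eq:window}
c - B^\beta_{ji} \le h < c - A^\alpha_{ij}
\qquad\text{and}\qquad
h \equiv u_i^\alpha \pmod 2.
\end{equation}
The node $(z,h)$ stands for the point $p(x(z),h)$ if $\alpha = \beta$, and for the line $\ell(x(z),h)$ if $\alpha \ne \beta$. Let $\mathcal C$ be the resulting finite set of points and lines. Two nodes are \defn{neighbors} if they are a point and a line through it. Finally, we attach to the site $z$ the $k$ \defn{thresholds}
\[
\theta_t(z) = A^\alpha_{it} + B^\beta_{jt} - c, \qquad t \in [k].
\]

\begin{lemma}
\label{lem:neighbors}
A node $(z,h)$ with $z = (\alpha, i, \beta, j)$ has exactly $k$ neighbors, one for each $t \in [k]$, namely
\begin{itemize}
\item the \defn{$u$-neighbor} $\big((\bar\alpha, t, \beta, j), \, A^\alpha_{it} - h\big)$ if $h \le \theta_t(z)$,
\item the \defn{$v$-neighbor} $\big((\alpha, i, \bar\beta, t), \, B^\beta_{jt} - h\big)$ if $h > \theta_t(z)$.
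\end{itemize}
\end{lemma}

\begin{proof}
Let $(z',h')$ be a neighbor, and write $x(z) - x(z') = a + b\sqrt D$ with $a, b \in \Z$. By~\eqref{eq:incidence}, the square of this number is an integer, so $ab = 0$. If $b = 0$, then $z'$ ends with $(\beta, j)$, because $V_0$ and $V_1$ are disjoint. It starts with~$\bar\alpha$, because exactly one of the two nodes is a point. Similarly, if $a = 0$, then $z' = (\alpha, i, \bar\beta, t)$ for some~$t$. In both cases $h'$ is given by~\eqref{eq:incidence}. The neighbors of $(z,h)$ are thus exactly those of the $2k$ listed pairs which satisfy~\eqref{eq:window}.

All of them satisfy the parity condition, since $A^\alpha_{it} \equiv u_i^\alpha + u_t^{\bar\alpha} \pmod 2$ and $B^\beta_{jt}$ is even. For the first pair, the inequalities of~\eqref{eq:window} read
\[
c - B^\beta_{jt} \le A^\alpha_{it} - h < c - A^{\bar\alpha}_{tj}.
\]
The left one says that $h \le \theta_t(z)$. The right one always holds, since $A^\alpha_{it} - h \le A_{\max} + B_{\max} - c < c - A_{\max}$. For the second pair, they read
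\[
c - B^{\bar\beta}_{ti} \le B^\beta_{jt} - h < c - A^\alpha_{it}.
\]
The right one says that $h > \theta_t(z)$. The left one always holds, since $B^\beta_{jt} - h > B_{\min} - c \ge c - B_{\min}$.
\end{proof}

\begin{lemma}
\label{lem:size}
The set $\mathcal C$ is a geometric $(n_k)$ configuration with $n = DQ_V - Q_U$, where
\[
Q_U = \sum_{u \in U_0} \sum_{u' \in U_1} (u - u')^2
\qquad\text{and}\qquad
Q_V = \sum_{v \in V_0} \sum_{v' \in V_1} (v - v')^2 = k^2T^2 + \frac{k^2(k^2-1)}{6}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:neighbors}, the full incidence graph is $k$-regular, so it suffices to count the points. Note that $A_{\max} < B_{\min}$ by~\eqref{eq:admissible}. As $c$ and $B^\alpha_{ji}$ are even, the site $(\alpha, i, \alpha, j)$ carries $B^\alpha_{ji}/2 - \lfloor A^\alpha_{ij}/2 \rfloor$ nodes if $u_i^\alpha$ is even, and $B^\alpha_{ji}/2 - \lceil A^\alpha_{ij}/2 \rceil$ nodes otherwise. Pair the site $(0,i,0,j)$ with the site~$(1,j,1,i)$. We have $B^0_{ji} = B^1_{ij}$ and $A^0_{ij} = A^1_{ji}$, and when the latter number is odd, exactly one of $u_i^0$ and $u_j^1$ is odd. The two sites therefore carry $B^0_{ji} - A^0_{ij}$ nodes together. Summing over $i$ and $j$ gives the formula.
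\end{proof}

For instance, take $U_0 = [k]$, $U_1 = k + [k]$, $T = 7k$, $D = 2$ and $c = 72k^2$. Then $A_{\max} < 4k^2$ and $72k^2 < B_{\min} \le B_{\max} < 128k^2$, so~\eqref{eq:admissible} holds. We obtain our first polynomial bound.

\begin{fact}
\label{res:explicit}
For every $k$, there is a geometric $(n_k)$ configuration with coordinates in $\Z[\sqrt2]$ and
\[
n = 97k^4 + k^2(k^2-1)/6 < 98k^4.
\]
\end{fact}

\paragraph{Connectivity}
From now on, we set
\[
T = 100k, \qquad M = DT^2, \qquad c = 0.75M,
\]
so that $c$ is even and $0.98M \le B_{\min} \le B_{\max} \le 1.03M$. We call the remaining parameters \defn{good} if
\begin{enumerate}[(i)]
\item $D \ge 20\,000$, and $|u - u'| \le 1313k$ for all $u \in U_0$ and $u' \in U_1$;
\item $|u_{t+1}^\alpha - u_t^\alpha| = 1$ for $t = 1,2,3$ and $\alpha = 0,1$.
\end{enumerate}
The first condition gives $A_{\max} \le 0.01M$, and thus~\eqref{eq:admissible}. It also implies that:
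\begin{itemize}
\item all nodes have their height in $[-0.28M, 0.75M]$;
\item over any site, every integer of the correct parity in $[-0.23M, 0.74M)$ is the height of a node;
\item all thresholds lie in $[0.23M, 0.29M]$.
\end{itemize}

\begin{lemma}
\label{lem:connected}
For good parameters, the configuration $\mathcal C$ is connected.
\end{lemma}

\begin{proof}
We write $\sim$ for nodes in the same component. We first describe two ways to change the height of a node $(z,h)$ without changing its site $z = (\alpha, i, \beta, j)$. We omit the superscripts of $A^\alpha$ and~$B^\beta$.

\smallskip
\emph{Move (a). Let $t \ne t'$ and $i' \ne i$, and set $\delta = 2\,|u_i^\alpha - u_{i'}^\alpha|\,|u_t^{\bar\alpha} - u_{t'}^{\bar\alpha}|$. If $-0.2M \le h \le \min(\theta_t(z), \theta_{t'}(z))$, then $(z,h) \sim (z,h-\delta)$.}

Exchanging $t$ and $t'$ if needed, we have $\delta = A_{it} + A_{i't'} - A_{it'} - A_{i't}$. In particular $2 \le \delta \le 0.02M$. The pairs $(z, h - \delta)$ and $w = \big((\alpha, i', \beta, j), \, h + A_{i't} - A_{it}\big)$ are nodes, as their heights have the correct parity and lie in $[-0.22M, 0.3M]$. By~\eqref{eq:incidence}, the node $w$ is adjacent both to the $u$-neighbor of index $t$ of~$(z,h)$ and to the $u$-neighbor of index $t'$ of~$(z,h-\delta)$. These two neighbors exist by Lemma~\ref{lem:neighbors}.

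\smallskip
\emph{Move (b). Let $|t - t'| = 1$. If $\max(\theta_t(z), \theta_{t'}(z)) < h \le 0.65M$, then $(z,h) \sim (z,h+2D)$.}

Choose $j' \in [k]$ with $|j - j'| = 1$. Exchanging $t$ and $t'$ if needed, we have $B_{jt} + B_{j't'} - B_{jt'} - B_{j't} = -2D$. The pairs $(z, h+2D)$ and $w = \big((\alpha, i, \beta, j'), \, h + B_{j't} - B_{jt}\big)$ are nodes, as their heights have the correct parity and lie in $[0.18M, 0.7M]$. The node $w$ is adjacent both to the $v$-neighbor of index $t$ of $(z,h)$ and to the $v$-neighbor of index $t'$ of~$(z,h+2D)$.

\smallskip
Call a node \defn{central} if $|h| \le 0.15M$, and \defn{inner} if $-0.15M \le h \le 0.65M$. We proceed in four steps.
\begin{enumerate}[(1)]
\item \emph{Every node is inner or has an inner neighbor.} If $h < -0.15M$, all neighbors are $u$-neighbors, with heights in $[0.15M, 0.29M]$. If $h > 0.65M$, all are $v$-neighbors, with heights in $[0.23M, 0.38M]$.

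\item \emph{Every inner node is connected to a central node with the same site.} For $t = 1,2,3$, the differences $B_{j,t+1} - B_{jt}$ have the same sign and absolute value at least $198kD$, while $|A_{i,t+1} - A_{it}| \le 2\sqrt{A_{\max}} \le 20kD$. The sequence $\theta_1(z), \dots, \theta_4(z)$ is thus monotone, with gaps larger than~$2D$. Let $\tau_1 < \tau_2 < \tau_3 < \tau_4$ be its terms. As long as $h > \tau_3$, we have $h - 2D > \tau_2$, so Move~(b) applies to $(z, h-2D)$ with the thresholds $\tau_1, \tau_2$, and we can lower the height by~$2D$. Once $h \le \tau_3$, Move~(a) with the thresholds $\tau_3, \tau_4$ lowers the height by steps of at most $0.02M$ until the node is central.

\item \emph{All central nodes whose site ends with a given pair $(\beta, j)$ lie in one component~$K(\beta, j)$.} From such a node, at most two steps to $u$-neighbors lead to a node over $z_0 = (0, 1, \beta, j)$ with $|h| \le 0.17M$. All these nodes over $z_0$ are connected by Move~(a) with $i' = 2$ and $\{t,t'\} = \{1,2\}$, for which~$\delta = 2$.

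\item \emph{$K(0,j) = K(1,t)$ for all $j, t \in [k]$.} The node over $(0,1,0,j)$ of height $M/2$ or $M/2 + 1$ is inner, and so is its $v$-neighbor over $(0,1,1,t)$. By (2) and~(3), they lie in $K(0,j)$ and $K(1,t)$ respectively.
\end{enumerate}
Together, these steps show that there is a single component.
\end{proof}

\paragraph{Adjusting the number of points}
Increasing $D$ by $4$ increases $n = DQ_V - Q_U$ by~$4Q_V$. We fill these gaps, within one residue class modulo~$4$, by moving the sets $U_0$ and~$U_1$.

\begin{lemma}
\label{lem:class}
For every $k \ge 11$, there is a residue class modulo $4$ such that every $N \ge 3 \cdot 10^8k^4$ in this class is the number of points of a configuration $\mathcal C$ with good parameters.
\end{lemma}

\begin{proof}
Let $R = 101k$ and $\Delta = 13R = 1313k$. For integers $0 \le d_1, d_2, d_3 < R$, $0 \le e < k$ and $0 \le g \le R$, consider
\begin{align*}
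U_0 & = \{-1, -2, \dots, -(k-7)\} \cup \{w\} \cup \{-3lR + d_l, \; -3lR - 1 - d_l \; : \; l = 1,2,3\}, \\
U_1 & = 2g + \{0, 1, \dots, k-2, \; k-1+2e\}.
\end{align*}
The sum $\sigma$ of the elements of $U_0$ does not depend on $d = (d_1, d_2, d_3)$, and we fix $w \in [-2k+1, -k]$ so that $\sigma \equiv 1 \pmod k$. Both sets have $k$ elements and start with four consecutive integers, and all differences $u' - u$ with $u \in U_0$ and $u' \in U_1$ lie in~$[1, \Delta]$. These sets thus give good parameters whenever~$D \ge 20\,000$.

Write $Q(d,e,g)$ for the corresponding value of $Q_U$, and set $f(g) = Q(0,0,g)$. From the definition of $Q_U$ and its expansion $Q_U = k\sum u^2 + k\sum u'^2 - 2\sigma\sum u'$, we read off the effect of each parameter:
\begin{enumerate}[(i)]
\item $f(g+1) - f(g)$ is a multiple of $4$ in $[0, 4k^2\Delta]$, and $f(R) - f(0) \ge 4k^2R^2$;
\item $Q(0,e,g) - f(g)$ lies in $[0, 4k^2\Delta]$ and is congruent to $-4e$ modulo $4k$;
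\item $Q(d,e,g) - Q(0,e,g) = 4k \sum_{l} d_l(d_l+1)/2$.
\end{enumerate}

Let $q_0 = f(0) + 4k^2\Delta$. We claim that $Q$ takes every value $q \equiv q_0 \pmod 4$ with $q_0 \le q \le q_0 + 4k^2R^2$. Take the largest $g \in [0,R]$ with $f(g) \le q - 4k^2\Delta$. By~(i), the number $q - f(g)$ is a multiple of $4$ in $[4k^2\Delta, 8k^2\Delta]$. By~(ii), we can choose $e$ such that $q - Q(0,e,g) = 4km$ for an integer $m$ with $0 \le m \le 2k\Delta$. By Gauss' theorem that every non-negative integer is a sum of three triangular numbers, $m = \sum_l d_l(d_l+1)/2$ for some integers~$d_1, d_2, d_3 \ge 0$. They satisfy $d_l^2 \le 2m \le 52kR < R^2$, and~(iii) proves the claim.

Now let $N \ge 3 \cdot 10^8k^4$ with $N \equiv 2Q_V - q_0 \pmod 4$. Take the least $D \equiv 2 \pmod 4$ for which $q = DQ_V - N$ is at least~$q_0$. Then $q \equiv q_0 \pmod 4$. Since $Q_V \le 10\,001k^4 \le k^2R^2$, we also have $q \le q_0 + 4k^2R^2$ and $D \ge N/Q_V \ge 20\,000$. The claim provides good parameters with $Q_U = q$, and $\mathcal C$ has $N$ points by Lemma~\ref{lem:size}.
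\end{proof}

\paragraph{Deleted unions}
We reach the other three residue classes with B.~Gr\"unbaum's deleted union~\cite[Section~3.3]{Grunbaum}, see also~\cite{BGP2}. We include a proof of the version that we need. Call a line of a geometric configuration \defn{arithmetic} if its $k$ points are projectively equivalent to the points $1, \dots, k$ of the real projective line, and define arithmetic points dually. For good parameters, a node of $\mathcal C$ of height larger than $0.29M$ has only $v$-neighbors, whose abscissas or slopes form an arithmetic progression. So $\mathcal C$ has at least three arithmetic lines and at least one arithmetic point.

\begin{lemma}
\label{lem:union}
Let $\mathcal A$ be a connected geometric $(n_k)$ configuration with an arithmetic line~$\ell$, and let $\mathcal B$ be a connected geometric $(m_k)$ configuration with an arithmetic point~$p$. Then there is a connected geometric $((n+m-1)_k)$ configuration which contains all lines of $\mathcal A$ other than~$\ell$, each with the same $k$ points as in~$\mathcal A$.
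\end{lemma}

\begin{proof}
Take $\ell$ as the line at infinity. Choose a line $\ell'$ which passes through no intersection point of two lines of~$\mathcal B$. Since $\ell$ and $p$ are arithmetic, we can move $\mathcal B$ by a projective transformation which sends $\ell'$ to~$\ell$, and sends the intersections of $\ell'$ with the $k$ lines through $p$ to the $k$ points of $\mathcal A$ on~$\ell$. Now $\mathcal B$ has no point at infinity, and each point of $\mathcal A$ on $\ell$ lies on exactly one line of~$\mathcal B$. A generic translation of $\mathcal B$ preserves these $k$ incidences, and leaves no other incidence or coincidence between $\mathcal A$ and~$\mathcal B$. Delete $\ell$ and~$p$. Each point of $\ell$ and each line through $p$ has lost one incidence and gained one, so all degrees are~$k$. The result is connected by Lemma~\ref{lem:cut}.
\end{proof}

We can now prove the main result of this paper.

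\begin{fact}
\label{res:main}
For all $k \ge 11$ and all $n \ge 10^9k^4$, there is a connected geometric $(n_k)$ configuration. Consequently, there is an absolute constant $C$ such that connected geometric $(n_k)$ configurations exist for all $k \ge 2$ and all~$n \ge Ck^4$.
\end{fact}

\begin{proof}
Let $\mathcal B$ be the configuration given by the good parameters $D = 20\,002$, $U_0 = [k]$ and $U_1 = 2k + [k]$. Its number $m$ of points is less than $2.1 \cdot 10^8k^4$. It is even, since $D$ and $Q_U = 4k^4 + \sum_{i,j}(i-j)^2$ are even. As $m-1$ is odd, there is $r \in \{0,1,2,3\}$ such that $N = n - r(m-1)$ lies in the residue class of Lemma~\ref{lem:class}. Since $N \ge 3 \cdot 10^8k^4$, this lemma gives a configuration $\mathcal C$ with good parameters and $N$ points. Both $\mathcal B$ and $\mathcal C$ are connected by Lemma~\ref{lem:connected}. Using Lemma~\ref{lem:union}, we attach $r$ copies of $\mathcal B$ one after the other along $r$ distinct arithmetic lines of~$\mathcal C$. The resulting connected geometric configuration has $N + r(m-1) = n$ points.

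For each of the finitely many $k \le 10$, connected geometric $(n_k)$ configurations exist for all sufficiently large $n$ by~\cite{BGP1}. This gives the second assertion.
\end{proof}

\begin{remark}
A factor of order $k$ separates Result~\ref{res:main} from Lemma~\ref{lem:lower}, and we do not know whether geometric $(n_k)$ configurations with $n = O(k^3)$ exist. By Result~\ref{res:topological}, a lower bound of larger order than $k^3$ would have to use both the straightness of the lines and the absence of additional incidences, since it fails as soon as either condition is dropped.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
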